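\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{The Covariance--Coalescence Identity Characterizes the Airy Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang expressed the derivative of the height covariance in the directed landscape with Brownian terminal data through the coalescence of geodesics. We extend this identity to nonlinear functions of heights with restricted exits, and we prove the converse. A diagonally stationary random function of two variables that has the quadrangle inequality and a parabolic shape satisfies the extended identity if and only if it is the Airy sheet, up to independent shifts of position and height. The identity at the stationary boundary strength already suffices. For coalescing sheets, so does a point-to-point identity with no boundary data. The characterization concerns a single time and assumes no independence, one-point law or line ensemble.
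\end{abstract}

\maketitle

\section{Introduction}

The Airy sheet $\cS(x,y)=\mathcal L(x,0;y,1)$ records the passage weights of the directed landscape $\mathcal L$ across one unit of time. Dauvergne, Ortmann and Vir\'ag obtained it as the Kardar--Parisi--Zhang (KPZ) scaling limit of Brownian last-passage percolation (BLPP). They described its law by a last-passage problem in the Airy line ensemble and built the landscape from independent rescaled copies \cite{DOV22}.

Let $f=\sqrt2\alpha B$, where $B$ is an independent two-sided standard Brownian motion with $B(0)=0$. Let $H(x)$ be the maximum of $\cS(x,\cdot)+f$ and $Y(x)$ its location. Zhang \cite[Theorem~1.1]{Zha26} proved that for $a<b$
\begin{equation}\label{eq:zhang}
 -\partial_b\Cov(H(a),H(b))=(1-\alpha^2)\P(Y(a)=Y(b))+2\alpha^2\P(Y(b)\le0),
\end{equation}
and that two geodesics with a common exit almost surely merge before reaching it. Other terminal times reduce to time one by scaling. Formula \eqref{eq:zhang} is the limit of a Gaussian integration by parts for the O'Connell--Yor polymer \cite{RSZZ26}. By Stein's lemma, integration by parts against all test functions determines a Gaussian law. We show that \eqref{eq:zhang}, extended to test functions, determines the law of the Airy sheet.

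For a function $S$ on $\R^2$ and points $p=(a,u)$, $q=(b,v)$, put $q+r=(b+r,v+r)$ and
\[
 \begin{aligned}
 \Delta(p,q)&=S(a,u)+S(b,v)-S(a,v)-S(b,u),\\
 \omega(p,q)&=[\sgn(a-b)+\sgn(u-v)]\,\ind\{\Delta(p,q)=0\},
 \end{aligned}
\]
with $\sgn0=0$. For the Airy sheet and fixed $a<b$, $u<v$, the event $\Delta(p,q)=0$ says that the geodesics from $a$ to $u$ and from $b$ to $v$ meet. A \emph{parabolic sheet} is a random continuous $S:\R^2\to\R$ with the following properties.
\begin{enumerate}
\item[(S1)] $S(\cdot+r)$ has the law of $S$ for every $r\in\R$.
\item[(S2)] $\Delta((a,u),(b,v))\ge0$ whenever $a\le b$ and $u\le v$.
\item[(S3)] Almost surely $S(x,y)=-(x-y)^2+o(x^2+y^2)$ as $x^2+y^2\to\infty$.
\end{enumerate}
It is \emph{coalescing} if, for fixed $a,b,u$, both $S(b,\cdot)-S(a,\cdot)$ and $S(\cdot,b)-S(\cdot,a)$ are almost surely constant near $u$. A \emph{test function} is a bounded smooth function with bounded derivatives.

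Take $f$ independent of $S$. For a closed interval $I$, possibly unbounded or a single point, set
\[
 H_I(a)=\max_{y\in I}\{S(a,y)+f(y)\},
\]
and let $Y_I(a)$ be the leftmost maximizer. We omit $I$ when $I=\R$. Let $X=(X_1,\dots,X_n)$, where each $X_i$ is either a height $H_{I_i}(a_i)$ or a reward $f(w_i)$. Put $Y_i=Y_{I_i}(a_i)$ or $Y_i=w_i$ accordingly, and
\begin{equation}\label{eq:kappa}
 \kappa_i(b)=\omega\bigl((a_i,Y_i),(b,Y(b))\bigr)+\alpha^2\bigl[\sgn(Y_i-Y(b))+\sgn Y(b)\bigr],
\end{equation}
where the first term is omitted for a reward. The \emph{height identity at strength $\alpha$} states that $H(v)-H(u)$ is integrable and
\begin{equation}\label{eq:B}
 \E\bigl[\Phi(X)\,(H(v)-H(u))\bigr]=\int_u^v\sum_i\E\bigl[\partial_i\Phi(X)\,\kappa_i(b)\bigr]\,db
\end{equation}
for all such $X$, all $u<v$ and all test functions $\Phi$. The \emph{point-to-point identity} states that
\begin{equation}\label{eq:A}
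 \begin{split}
 &\E\bigl[\Phi(S(\mathbf p))\,\{\Psi(S(\mathbf q+r))-\Psi(S(\mathbf q))\}\bigr]\\
 &\qquad=\int_0^r\sum_{i,j}\E\bigl[\partial_i\Phi(S(\mathbf p))\,\partial_j\Psi(S(\mathbf q+s))\,\omega(p_i,q_j+s)\bigr]\,ds
 \end{split}
\end{equation}
for all finite lists of points $\mathbf p,\mathbf q$, all $r\in\R$ and all test functions $\Phi,\Psi$.

\begin{theorem}[The identity and its converse]\label{thm:main}
For a parabolic sheet $S$ the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ has the law of $(x,y)\mapsto\cS(x+\mathfrak s,y)+\mathfrak c$ for some random pair $(\mathfrak s,\mathfrak c)$ independent of $\cS$.
\item[(b)] The height identity holds at every strength $\alpha\in\R$.
\item[(c)] The height identity holds at strength $\alpha=1$.
\item[(d)] $S$ is coalescing and satisfies the point-to-point identity.
\end{enumerate}
\end{theorem}

The integrated form of \eqref{eq:zhang} is the case of (a)$\Rightarrow$(b) with one unrestricted height and linear $\Phi$ (Section~\ref{sec:two}). In the other direction, the theorem produces the Tracy--Widom law from hypotheses in which it does not appear.

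\begin{corollary}[Ergodic solutions]\label{cor:erg}
Suppose a parabolic sheet is ergodic under diagonal shifts and satisfies \textup{(c)} or \textup{(d)}. Then \textup{(a)} holds with constant $\mathfrak s$ and $\mathfrak c$. In particular $S(0,0)$ is a GUE Tracy--Widom variable plus a constant.
\end{corollary}

Section~\ref{sec:finite} proves (d) for the Airy sheet. Section~\ref{sec:exit} shows that (d) forces coalescence at maximizing exits, which gives the height identity. In Section~\ref{sec:burke} we integrate (c) to a change of measure and deduce that the sheet commutes in law with a Brownian line. Section~\ref{sec:ident} uses this to build a Brownian Gibbsian line ensemble under $S(\cdot,0)$, which the theorem of Aggarwal and Huang \cite{AH} identifies. The same change of measure then recovers the law of the whole sheet from that of $S(\cdot,0)$. Consequences and earlier work are discussed first.

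\section{Discussion and applications}

\subsection{Two-point formulas}\label{sec:two}
Take $S=\cS$, $X_1=H(a)$ and $b>a$. The exits are unique, so $\Delta((a,Y(a)),(b,Y(b)))>0$ unless they coincide. By (S2), $Y(a)\le Y(b)$. Since $Y(b)\ne0$ almost surely,
\[
 \kappa_1(b)=-(1-\alpha^2)\ind\{Y(a)=Y(b)\}-2\alpha^2\ind\{Y(b)\le0\}.
\]
The heights are square integrable \cite[Lemma~3.1]{Zha26}. We may therefore let $\Phi$ tend to the identity function in \eqref{eq:B}, which gives the integral of \eqref{eq:zhang}.

\begin{corollary}[Parallel geodesics]
Let $m(r)$ be the probability that the landscape geodesics from $(0,0)$ to $(0,1)$ and from $(r,0)$ to $(r,1)$ meet. Then $\int_\R m(r)\,dr$ is the variance of the GUE Tracy--Widom law.
\end{corollary}

\begin{proof}
The same truncation in \eqref{eq:A} gives $\Var\cS(0,0)-\Cov(\cS(0,0),\cS(r,r))=2\int_0^rm$. The covariance tends to zero because the landscape is mixing under spatial shifts \cite[Corollary~3.5]{HP}. Finally, $m$ is even.
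\end{proof}

\subsection{A criterion for convergence}
To identify a scaling limit, it is enough to verify \eqref{eq:A} approximately.

\begin{corollary}[Approximate solutions]
Let random continuous functions $S_n$ converge in law, locally uniformly, to a coalescing parabolic sheet $S$. Suppose that, for each choice of $\mathbf p,\mathbf q,r,\Phi,\Psi$, the two sides of \eqref{eq:A} for $S_n$ differ by $o(1)$. Suppose also that
\[
 \lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\P(0<|\Delta_n(p,q)|<\varepsilon)=0\qquad\text{for all }p,q.
\]
Then $S$ satisfies \textup{(a)}.
\end{corollary}

\begin{proof}
In a Skorokhod coupling, $\ind\{\Delta_n(p,q)=0\}\to\ind\{\Delta(p,q)=0\}$ in probability. Bounded convergence gives \eqref{eq:A} for $S$.
\end{proof}

\subsection{Earlier results and open problems}

\subsubsection*{Integration by parts}
Gu and Quastel \cite{GQ} combined Gaussian integration by parts with Stein's equation to prove that the KPZ equation preserves Brownian motion. Rassoul-Agha, Shen, Zhang and Zheng \cite{RSZZ26} found the semi-discrete identity. Gu, Quastel and Xian \cite{GQX} proved a landscape version for functionals of one height profile with a deterministic $C^1$ reward. Each of these papers derives an identity for a given model, as does \cite{Zha26}. Section~\ref{sec:finite} adapts their methods, namely the exchange of polymer tails and Zhang's use of the two-path weight. The main new result here is the converse.

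The coefficient $\omega$ is a zero-temperature form of the Poisson bracket of planar networks \cite{GSV}. It vanishes for paths that must cross. In that case \eqref{eq:A} expresses the known shift invariance of the Airy sheet \cite{BGW,Dau22,Gal}.

\subsubsection*{Characterizations}
The descriptions of the Airy sheet in \cite{DOV22,VW,DS26} start from a coupling with the Airy line ensemble. Dauvergne and Zhang \cite{DZ24} characterize the landscape among directed metrics with independent increments and KPZ fixed point marginals. Theorem~\ref{thm:main} has no time variable and prescribes no marginal. Its proof depends on the characterization of the Airy line ensemble in \cite{AH}.

Proposition~\ref{prop:burke} is an abstract version of the Burke property of \cite{OY01}. The exponential tilt in its proof is modeled on the identity of Rains \cite{Rai00} and its derivation in \cite{EJS}. Proposition~\ref{prop:unique} parallels the theorem of Dimitrov and Matetski \cite{DM21} that the top curve determines a Brownian Gibbsian line ensemble.

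\subsubsection*{The hypotheses}
Coalescence cannot be dropped from (d), because the deterministic sheet $-(x-y)^2$ satisfies \eqref{eq:A}. This sheet also satisfies \eqref{eq:B} at $\alpha=0$, so (c) cannot be replaced by the flat identity. The sheets $\mathcal L(\cdot,0;\cdot,T)$ satisfy all the identities, and (S3) selects $T=1$. We do not know whether a single strength with $|\alpha|\notin\{0,1\}$ suffices. Nor do we know whether every ergodic parabolic sheet satisfying \eqref{eq:A} is deterministic or coalescing.

\section{The point-to-point identity}\label{sec:finite}

\begin{proposition}[The Airy sheet]\label{prop:airy}
The Airy sheet is a parabolic sheet and satisfies \textup{(d)}.
\end{proposition}

\begin{proof}
Properties (S1)--(S3) are in \cite[Sections~9--10]{DOV22}. For $a\ne b$, the set where $\cS(b,\cdot)-\cS(a,\cdot)$ is not locally constant has Hausdorff dimension $1/2$ \cite[Theorem~1.9]{BGH22}. By shear symmetry its law is translation invariant, so it almost surely misses a fixed point. The transposed sheet has the same law as $\cS$. Thus $\cS$ is coalescing.

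\noindent\textbf{Step 1. The polymer.}
Let $B_1,\dots,B_N$ be independent two-sided Brownian motions of variance rate $2$, with $N$ large. A path for the point $(x,y)$ is a sequence $x=t_0<\dots<t_N=y+N^{1/3}/2$. Its weight is $w(t)=\sum_j[B_j(t_j)-B_j(t_{j-1})]$. Put
\[
 S_{N,\beta}(x,y)=\beta^{-1}\log\int e^{\beta w(t)}\,dt_1\cdots dt_{N-1}-2N^{2/3}-2N^{1/3}(y-x).
\]
Write $\langle\cdot\rangle_q$ for the Gibbs average over paths for $q$, and $\langle\cdot\rangle_{p,q}$ for the average over two independent paths.

First convolve each $B_j$ with a smooth even kernel of width $\eta$. Then $\partial_rS_{N,\beta}(q+r)=\langle\dot w\rangle_{q+r}$, where $\dot w(t)$ is the derivative of $w$ under a common shift of all the $t_j$. The covariance $\varpi_\eta(\sigma,t)=\Cov(w(\sigma),\dot w(t))$ is obtained from
\[
 \varpi(\sigma,t)=\sum_{j=1}^N\bigl[\sgn(\sigma_j-t_j)-\sgn(\sigma_j-t_{j-1})-\sgn(\sigma_{j-1}-t_j)+\sgn(\sigma_{j-1}-t_{j-1})\bigr]
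\]
by replacing $\sgn$ with an odd smoothing. In particular it is antisymmetric.

Apply Gaussian integration by parts to $\sum_j\E[\Phi\,\partial_j\Psi\,\langle\dot w\rangle_{q_j+r}]$. The terms from differentiating $\partial_j\Psi$ or the Gibbs weights vanish by antisymmetry. Integrate in $r$ and let $\eta\downarrow0$. This gives \eqref{eq:A} for $S_{N,\beta}$, with $\langle\varpi\rangle_{p,q}$ in place of $\omega(p,q)$.

\noindent\textbf{Step 2. Exchange of path segments.}
Let $p=(a,u)$ and $q=(b,v)$ with $a\ne b$ and $u\ne v$. This excludes finitely many $s$ in \eqref{eq:A}. Put $\epsilon_j=\sgn(\sigma_j-t_j)$. Call row $j$ shared if $\max(\sigma_{j-1},t_{j-1})<\min(\sigma_j,t_j)$. A shared row contributes $\epsilon_{j-1}+\epsilon_j$ to $\varpi$. Outside a null set of paths, any other row contributes zero and has $\epsilon_{j-1}=\epsilon_j$. If the shared rows are $j_1<\dots<j_k$ with $k\ge1$, then
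\[
 \varpi=\epsilon_0+\epsilon_N+2\sum_{l<k}\epsilon_{j_l}.
\]
Exchanging $\sigma_j$ and $t_j$ for $j_l\le j<j_{l+1}$ preserves the total weight and the shared rows, and reverses $\epsilon_{j_l}$. Hence $\langle\varpi\rangle_{p,q}=(\epsilon_0+\epsilon_N)m_{N,\beta}$, where $m_{N,\beta}$ is the Gibbs probability of a shared row.

It remains to consider $a<b$ and $u<v$. Exchanging all coordinates with $j\ge j_1$ is a bijection onto the pairs of paths for $(a,v)$ and $(b,u)$. Thus $m_{N,\beta}=e^{-\beta\Delta_{N,\beta}(p,q)}$.

\noindent\textbf{Step 3. The limit.}
Let $S_N$ and $\Delta_N$ be the limits as $\beta\to\infty$. Let $G_N\ge0$ be the weight lost in BLPP when the paths for $p$ and $q$ must be disjoint. By Laplace's method, $m_{N,\beta}\to0$ if $\Delta_N>0$ and $m_{N,\beta}\to1$ if $G_N>0$. By \cite[Theorems~1.5--1.6]{DZ21}, $(S_N,G_N)$ converges in law to $(\cS,G)$, where $G$ is the corresponding loss in the landscape.

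If $G=0$, there are disjoint geodesics for $p$ and $q$ \cite[Theorem~1.7]{DZ21}. If $\Delta=0$, exchanging the tails of the geodesics for $(a,v)$ and $(b,u)$ gives geodesics for $p$ and $q$ that meet. Geodesics with fixed endpoints are unique, so $\Delta+G>0$ almost surely. In a Skorokhod coupling, therefore, $\lim_\beta m_{N,\beta}=\ind\{\Delta=0\}$ for all large $N$. Bounded convergence gives \eqref{eq:A}.
\end{proof}

Let $\mu$ be a compactly supported probability measure on $\R^2$. We call $\int S\,d\mu$ and the soft maximum $\beta^{-1}\log\int e^{\beta S}d\mu$ \emph{means} of $S$. Their gradients are $\mu$ and the probability measure proportional to $e^{\beta S}\mu$.

\begin{lemma}[Means]\label{lem:means}
If \eqref{eq:A} holds, then it holds with means in place of point values, with $\omega$ averaged over the two gradients. The function $\Psi$ may also be linear.
\end{lemma}

\begin{proof}
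Replace each $\mu$ by the empirical measure of an independent sample. Since $\omega$ is bounded and measurable, the law of large numbers gives the first claim.

Let $V_r$ be a mean of $S(\cdot+r)$, and let $\chi$ be a truncation of the identity function with $|\chi'|\le1$. Taking $\Psi=\chi$ and $\Phi=\chi(V_r)-\chi(V_0)$ gives $\E(\chi(V_r)-\chi(V_0))^2\le4|r|$. Uniform integrability lets us remove the truncation from $\Psi$.
\end{proof}

\section{Maximizing exits and the height identity}\label{sec:exit}

For the Airy sheet, the next lemma is a version of \cite[Lemma~4.2]{Zha26}, whose proof uses a line ensemble. We need to derive it from (d) alone.

\begin{lemma}[Local constancy at an exit]\label{lem:exit}
Assume \textup{(d)}. Fix $\alpha$, $a\ne b$ and $y_-<y_+$. Almost surely $D=S(b,\cdot)-S(a,\cdot)$ is constant near every maximizer of $U=S(a,\cdot)+f$ on $[y_-,y_+]$.
\end{lemma}

\begin{proof}
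The sheet $S(-x,-y)$ also satisfies (d), so we may take $a<b$. Then $D$ is nondecreasing. Coalescence covers maximizers at $y_\pm$. Write $W=S(a,\cdot)$.

\noindent\textbf{Step 1. Comparison with Brownian bridges.}
Let $J=[c,d]\subset(y_-,y_+)$, possibly a point. Let $\mathcal F_J$ be generated by $W$ on $J\cup\{y_\pm\}$. On each of $[y_-,c]$ and $[d,y_+]$, let $Z$ be $W$ minus its chord. Let $Z'$ consist of independent Brownian bridges of rate $2$ on these intervals. Extend its covariance $C$ by zero. We claim that almost surely, for all continuous $\zeta$,
\begin{equation}\label{eq:dom}
 \P(A,\ Z\le\zeta\mid\mathcal F_J)\le\P(A\mid\mathcal F_J)\,\P(Z'\le\zeta),
\end{equation}
where $A$ is either the whole space or $A_J=\{D(d)>D(c)\}$.

Fix $y$ in one of the two intervals. The tent function $\phi=C(y,\cdot)/2$ is nonnegative and satisfies $\int\phi'\,dW=Z(y)$. Put $W^r(u)=r^{-1}\int_u^{u+r}W$, and form $Z^r$ from $W^r$ as we formed $Z$ from $W$. Let $V_r=\int\phi'(u)S(a+r,u+r)\,du$. For $r>0$ the function $S(a+r,\cdot)-W$ is nondecreasing, so
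\[
 V_r-V_0\le\int\phi'(u)[W(u+r)-W(u)]\,du=rZ^r(y).
\]
For $F\ge0$ we thus have $\E[FZ^r(y)]\ge r^{-1}\E[F(V_r-V_0)]$. In the formula of Lemma~\ref{lem:means} for the right side, the derivative of $F$ in $S(p)$ has the bounded coefficient
\[
 \gamma_r(p)=\frac1r\int_0^r\!\!\int\phi'(u)\,\omega(p,(a+s,u+s))\,du\,ds .
\]
By coalescence and (S2), $S(a+s,\cdot)-W$ is constant on $[y_--1,y_++1]$ for all small $s$, almost surely. Put $\ell(z)=\inf\{u:D(u)=D(z)\}$. As $r\downarrow0$, uniformly for $z\in[y_-,y_++1]$,
\[
 \gamma_r(a,z)\to2\phi(z),\qquad\gamma_r(b,z)\to2\phi(z)-2\phi(\ell(z)).
\]
The limiting coefficient is therefore $C(y,y')$ for $Z^r(y')$, and zero for the values of $W$ on $J\cup\{y_\pm\}$. For $D(d)-D(c)$ it is $2\phi(\ell(c))-2\phi(\ell(d))$. This is nonnegative, because either $\ell(d)=\ell(c)$ or $\ell(d)\in J$.

Let $\Xi\ge0$ be a test function of finitely many values of $W$ on $J\cup\{y_\pm\}$ and of $D(d)-D(c)$, nondecreasing in the last variable. Restrict $Z^r$ and $Z'$ to points $y_1,\dots,y_n$. For every test function $\vartheta\ge0$ we have shown
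\begin{equation}\label{eq:stein}
 \E[\Xi\,\vartheta(Z^r)Z^r_i]\ge\sum_jC_{ij}\,\E[\Xi\,\partial_j\vartheta(Z^r)]-o(1)\|\vartheta\|_{C^1},
\end{equation}
where $o(1)$ does not depend on $\vartheta$. Let $\Theta(z)=\prod_i\chi_i(z_i)$, where each $\chi_i\ge0$ is smooth and nonincreasing and $\chi_i'$ has compact support. Put $Z_t=tZ^r+\sqrt{1-t^2}Z'$. Gaussian integration by parts in $Z'$ gives, for $0<t<1$,
\[
 \frac d{dt}\E[\Xi\,\Theta(Z_t)]=\sum_i\E[\Xi\,\partial_i\Theta(Z_t)Z_i^r]-t\sum_{i,j}C_{ij}\,\E[\Xi\,\partial_i\partial_j\Theta(Z_t)].
\]
Apply \eqref{eq:stein} conditionally on $Z'$, with $\vartheta(Z^r)=-\partial_i\Theta(Z_t)$. The derivative is at most $o(1)$, uniformly in $t$. Hence $\E[\Xi\,\Theta(Z)]\le\E\Xi\;\E\Theta(Z')$. Approximating indicators gives \eqref{eq:dom}, first for finitely many rational constraints and then for all $\zeta$.

\noindent\textbf{Step 2. Oscillation.}
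Fix $K,\eta>0$ and take $J\subset[y_-+\eta,y_+-\eta]$. Below, $C_1$ denotes constants independent of $J$. Let $E_J$ be the event that $|W|,|f|\le K$ on $J\cup\{y_\pm\}$. For $y,y'\in J$, apply \eqref{eq:dom} with $A$ the whole space and with the one-point intervals $\{y\}$ and $\{y'\}$. It bounds the lower tails of $W(y')-W(y)$ and of $W(y)-W(y')$ on $E_J$ by Gaussian tails of variance at most $2|y-y'|$, shifted by at most $2K|y-y'|/\eta$. Thus $\E[|W(y)-W(y')|^4;E_J]\le C_1|y-y'|^2$. Kolmogorov's chaining argument for $W\ind_{E_J}$ gives
\[
 \E[(\osc_JU)^4;E_J]\le C_1|J|^2 .
\]

\noindent\textbf{Step 3. Summation.}
If $J$ contains a maximizer, then $U\le\max_JU$ on both side intervals. Condition on $f$ and $\mathcal F_J$, and use \eqref{eq:dom} to replace $Z$ by $Z'$. Then average over the bridge parts of $f$. On each side $U$ has become a Brownian bridge of rate $2+2\alpha^2$. On $E_J$, the reflection principle bounds its probability of staying below $\max_JU$ by $C_1\osc_JU$. Therefore
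\[
 \P(J\text{ contains a maximizer},\,A_J,\,E_J)\le C_1\E[(\osc_JU)^2;A_J\cap E_J]\le C_1|J|\,\P(A_J)^{1/2}.
\]
Sum over a partition of $[y_-+\eta,y_+-\eta]$. By coalescence and bounded convergence, the sum tends to zero with the mesh. An interior point near which $D$ is not constant lies in some $J$ for which $A_J$ occurs. Letting $K\to\infty$ and $\eta\downarrow0$ finishes the proof.
\end{proof}

For $\alpha\ne0$ and fixed $a,I$, the maximizer $Y_I(a)$ is almost surely unique. This follows from \cite[Lemma~2.6]{KP90} after conditioning on $S$. Under (a) it is also unique at $\alpha=0$, since the Airy$_2$ process is locally absolutely continuous with respect to Brownian motion \cite{CH14}.

\begin{proposition}[The height identity]\label{prop:height}
Condition \textup{(d)} implies \eqref{eq:B} at every strength for which these maximizers are almost surely unique.
\end{proposition}

\begin{proof}
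\textbf{Step 1. Soft heights.}
Smooth $f$ by an even kernel of width $\eta$. Truncate each $I_i$ to $[-R,R]$, and restrict the exit from $b$ to $[b-R,b+R]$. Replace each maximum by a soft maximum with parameter $\beta$ and uniform reference measure. The soft height at $b$ is $V(b,b)$, where
\[
 V(r,t)=\beta^{-1}\log\frac1{2R}\int_{-R}^Re^{\beta[S(r,r+z)+f^\eta(t+z)]}\,dz .
\]
Along a fine partition of $[u,v]$, move $r$ and $t$ alternately. The increments in $r$ are given by Lemma~\ref{lem:means}, conditionally on $f$. For the increments in $t$ use Gaussian integration by parts, with the smoothed version of
\[
 \partial_{y'}\Cov(f(y),f(y'))=\alpha^2[\sgn(y-y')+\sgn y'].
\]
The term from differentiating the Gibbs weights of $V$ vanishes, because the first summand is odd and the second does not depend on $y$.

The Gibbs measures in $z$ are continuous in $(r,t)$ in total variation, so we may let the mesh tend to zero. We obtain \eqref{eq:B} for the soft heights. Its coefficient is \eqref{eq:kappa}, with the bracket smoothed, averaged over independent exits $y,y'$ from the two Gibbs measures. The same argument allows $\Phi$ to be a truncation of $V(v,v)-V(u,u)$. That choice bounds the second moment of this increment uniformly in $\eta,\beta,R$. The left side of \eqref{eq:B} therefore converges in all the limits below. First let $\eta\downarrow0$.

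\noindent\textbf{Step 2. Zero temperature.}
As $\beta\to\infty$, the Gibbs measures concentrate at the truncated exits, which we still call $Y_i$ and $Y(b)$. By (S1), the law of $Y(b)-b$ does not depend on $b$. For all but countably many $b$, it follows that $Y(b)$ almost surely avoids $0$, the $w_i$ and the endpoints of the truncated $I_i$. Also $Y_i\ne b\pm R$ almost surely for all but countably many $b$.

Fix such a $b\ne a_i$. By Lemma~\ref{lem:exit} and coalescence, $S(b,\cdot)-S(a_i,\cdot)$ is constant near $Y_i$ and near $Y(b)$. So the indicator in $\omega$ is constant near $(Y_i,Y(b))$. If $Y_i\ne Y(b)$, the signs are locally constant too. If $Y_i=Y(b)$, the two Gibbs measures are proportional near this point, so the average of $\sgn(y-y')$ tends to zero. In both cases the coefficient tends to \eqref{eq:kappa}. Finally let $R\to\infty$. By (S3), the truncations are eventually inactive.
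\end{proof}

\section{From the height identity to a Burke property}\label{sec:burke}

From now on $\alpha=1$, and all Brownian motions and bridges have variance rate $2$.

\subsection{Rewards with two slopes}
Let $\delta_w$ equal $0$ at $w$ and $-\infty$ elsewhere. For a function $u$ and a continuous function $g$ write
\[
 Su(x)=\sup_y\{S(x,y)+u(y)\},\qquad Q_gu(x)=\sup_{y\le x}\{u(y)+g(x)-g(y)\}.
\]
Thus $Q_g$ is last passage along one line. On a function of two variables it acts in the first variable. We also write $SQ_g(a,w)=S(Q_g\delta_w)(a)$.

For $\theta=(\theta_-,\theta_+)\in\mathbb Z^2$, put $\theta(y)=\theta_\pm y$ for $\pm y\ge0$, and set $k=(\theta_--\theta_+)/2$ and $\bar\theta=(\theta_-+\theta_+)/2$. Let $\nu_\theta$ be the $\sigma$-finite law of $g=z+f+\theta(\cdot)$, where $z$ has measure $e^{-kz}dz$. By the Cameron--Martin formula, its restriction to $[x,x']\ni0$ has density
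\[
 \exp\bigl(\tfrac12\theta_+g(x')-\tfrac12\theta_-g(x)-\tfrac14\theta_+^2x'+\tfrac14\theta_-^2x\bigr)
\]
with respect to Brownian motion started from Lebesgue measure. So its conditional law on any bounded interval, given the rest of the path, is a Brownian bridge. The density also shows that
\begin{equation}\label{eq:shift}
 g\mapsto g(\cdot-s)-c\quad\text{maps $\nu_\theta$ to }e^{-k(c+\bar\theta s)}\nu_\theta .
\end{equation}

Let $\bE_\theta$ denote integration over $S$ and an independent $g\sim\nu_\theta$. With heights now taken for the reward $g$, define
\[
 H=Sg,\qquad T=SQ_g,\qquad L(a,w)=T(a,w)-H(a)=H_{[w,\infty)}(a)-g(w)-H(a),
\]
\[
 L^-(a)=H_{(-\infty,0]}(a)-g(0)-H(a).
\]
By (S2), $L(\cdot,w)$ is nondecreasing and $L^-$ is nonincreasing. By (S3), $Y(a)\to\pm\infty$ as $a\to\pm\infty$. Hence
\begin{equation}\label{eq:recover}
 L(\infty,w)=-g(w),\qquad L^-(-\infty)=-g(0),
\end{equation}
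and these values are reached at finite $a$.

A \emph{ramp} is a continuous, nondecreasing, piecewise linear function with rational slopes and finitely many rational breakpoints, which is zero near $-\infty$ and constant near $\infty$. For a ramp $\phi$ set
\[
 L^\phi(a,w)=\sup_{x\le a}\{L(x,w)-\phi(x)\},\qquad
 \xi=\int\phi'\,(dH-\theta_+dx),\qquad
 \rho_\phi=e^{-\frac12\xi-\frac14\int\phi'^2}.
\]
We consider the identity
\begin{equation}\label{eq:G}
 \bE_\theta F\bigl(H,\,L,\,\sup(L^-+\phi)\bigr)=\bE_\theta\bigl[F\bigl(H+\phi,\,L^\phi,\,-g(0)\bigr)\,\rho_\phi\bigr].
\end{equation}
Call a random continuous $S$, or its law, \emph{regular} if it is invariant and ergodic under the unit diagonal shift, satisfies (S2) and (S3), and satisfies \eqref{eq:G} for all $\theta$, all ramps $\phi$ and all measurable $F\ge0$.

\begin{proposition}[Change of measure]\label{prop:girsanov}
If \textup{(c)} holds, then almost every ergodic component of $S$ under the unit diagonal shift is regular.
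\end{proposition}

\begin{proof}
\textbf{Step 1. Invariant events.}
Since $S(x,y)=H_{\{y\}}(x)-f(y)$, the function $\Phi$ in \eqref{eq:B} may depend on values $S(p)$. Their coefficient is $\omega(p,(b,Y(b)))$. Multiply $\Phi$ by $n^{-1}\sum_{j=1}^n\Theta(S(\mathbf p+j))$, for a test function $\Theta$. By (S3), $\Delta(p+j,(b,Y(b)))\to\infty$, so the terms containing derivatives of $\Theta$ vanish as $n\to\infty$. By the ergodic theorem and approximation, \eqref{eq:B} holds conditionally on any event for $S$ that is invariant under the unit shift.

We prove \eqref{eq:G} under each such conditioning. This suffices, because \eqref{eq:G} reduces to countably many equalities of finite integrals, as Step~4 shows.

\noindent\textbf{Step 2. The identity under $\bE_\theta$.}
Let $F$ be a test function of heights and rewards that vanishes unless $g(0)$ and $\xi$ are bounded. For fixed $z$, multiply $F$ by the Cameron--Martin density proportional to $\exp(\frac12\theta_+f(R)-\frac12\theta_-f(-R))$. This is allowed in \eqref{eq:B} by truncation. On $\{|Y(b)|<R\}$ its derivatives contribute the term $[\theta_++k(1-\sgn Y(b))]F$. Let $R\to\infty$ using (S3), and integrate against $e^{-kz}dz$.

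The exits do not depend on $z$, and $k\int Fe^{-kz}dz=\int\sum_i\partial_iF\,e^{-kz}dz$. We obtain
\begin{equation}\label{eq:K}
 \tfrac12\bE_\theta[F\xi]=\bE_\theta[\cX F],\qquad
 \cX F=\tfrac12\sum_i\partial_iF\int\phi'(b)\,\bar\kappa_i(b)\,db,
\end{equation}
where $\bar\kappa_i=\kappa_i+1-\sgn Y(b)$. Coefficients of linear combinations of the $X_i$ are defined by linearity.

\noindent\textbf{Step 3. The coefficients.}
We claim that for almost every $b$ the coefficients $\bar\kappa$ of $H(a)$, $L(a,w)$ and $L^-(a)$ are
\begin{equation}\label{eq:coef}
 2\cdot\ind\{b<a\},\qquad-2\cdot\ind\{L(b,w)<L(a,w)\},\qquad-2\cdot\ind\{L^-(b)\ge L^-(a)\}.
\end{equation}
As in Proposition~\ref{prop:height}, we may assume that the exits are unique and that $Y(b)\notin\{0,w\}$. These null sets are unaffected by the conditioning and the tilt.

Two exits from $a$ and $b$ in the same interval either coincide, or have $\Delta>0$ and are ordered like $a$ and $b$. In both cases $\omega$ plus the sign of their difference equals $\sgn(a-b)$. This proves the first formula.

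Let $I=[w,\infty)$. If $Y(b)>w$, then $Y(b)=Y_I(b)$, and the same observation shows that $L(a,w)$ has coefficient zero. This agrees with \eqref{eq:coef}, since $L(b,w)=-g(w)$ is then maximal.

If $Y(b)<w$, the coefficient of $L(a,w)$ is $-2\cdot\ind\{b<a,\ \Delta\ne0\}$, where $\Delta=\Delta((a,Y_I(a)),(b,Y(b)))$. Let $b<a$ and write $U_x=S(x,\cdot)+g$. Then
\[
 \Delta=H_I(a)+H(b)-U_a(Y(b))-U_b(Y_I(a))\ge L(a,w)-L(b,w)\ge0 .
\]
Conversely, suppose $L(a,w)=L(b,w)$. Then $Y(a)<w\le Y_I(b)$, and (S2) gives
\[
 0=L(a,w)-L(b,w)\ge[H_I(a)-U_a(Y_I(b))]+[H(b)-U_b(Y(a))].
\]
Uniqueness forces $Y_I(a)=Y_I(b)$ and $Y(a)=Y(b)$, so $\Delta=0$. This proves the second formula.

The reflected argument shows that $H_{(-\infty,0]}(a)-g(0)$ has coefficient $-2\cdot\ind\{a<b,\ L^-(a)=L^-(b)\}$. Subtracting $H(a)$ gives the third formula. By \eqref{eq:recover}, the last two formulas also hold at $a=\infty$ and $a=-\infty$, respectively.

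Let $\ell$ be the left end of the level interval of $L(\cdot,w)$ through $a$. Let $r$ be the right end of the level interval of $L^-$ through $a$. Integrating \eqref{eq:coef} gives
\begin{equation}\label{eq:X}
 \cX H(a)=\phi(a),\qquad\cX L(a,w)=-\phi(\ell),\qquad\cX L^-(a)=-\phi(r).
\end{equation}

\noindent\textbf{Step 4. Interpolation.}
For $0\le s\le1$, let $F^s$ be a fixed smooth compactly supported function of
\[
 \sup\{L^-+(1-s)\phi\},\qquad\xi+s\textstyle\int\phi'^2,\qquad L^{s\phi}(\infty,0),
\]
and finitely many further values of $H+s\phi$ and $L^{s\phi}$. Where $F^s\ne0$, both $g(0)$ and $\xi$ are bounded uniformly in $s$.

Take a finite grid that contains $\pm\infty$ and the evaluation points, and has mesh $\varepsilon$ on an interval containing the support of $\phi'$. Replace each supremum by a soft maximum with parameter $\beta$ over its grid points, using $+\infty$ only for $L$ and $-\infty$ only for $L^-$. Then \eqref{eq:K} applies to $F^s\rho_{s\phi}$. Since $(\partial_s-\cX)\rho_{s\phi}=-\frac12\xi\rho_{s\phi}$,
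\[
 \frac d{ds}\bE_\theta[F^s\rho_{s\phi}]=\bE_\theta[\rho_{s\phi}\,(\partial_s-\cX)F^s].
\]

The operator $\partial_s-\cX$ annihilates $H+s\phi$. By \eqref{eq:X} it sends $L(x,w)-s\phi(x)$ to $\phi(\ell)-\phi(x)$. Suppose $s>0$ and $x$ is a maximizing grid point. Then no grid point in $[\ell,x]$ has a smaller value of $\phi$, so $|\phi(\ell)-\phi(x)|\le\varepsilon\|\phi'\|_\infty$. The same bound holds for $L^-(x)+(1-s)\phi(x)$ when $s<1$.

Integrate over $s$, let $\beta\to\infty$, and then let $\varepsilon\downarrow0$. Dominated convergence gives $\bE_\theta F^0=\bE_\theta[F^1\rho_\phi]$ for the original suprema. Countably many such functions determine the two measures in \eqref{eq:G}.
\end{proof}

\subsection{Commutation with a Brownian line}

\begin{proposition}[Burke property]\label{prop:burke}
Let $S$ be regular. For every $\theta$ there is $c_\theta\in(0,\infty)$ such that, for all measurable $F\ge0$,
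\begin{equation}\label{eq:burke}
 \bE_\theta F(Sg,\,SQ_g)=c_\theta\,\bE_\theta F(g,\,Q_gS).
\end{equation}
\end{proposition}

\begin{proof}
Until the last step, $F(H,T)$ is unchanged when a constant is added to $H$. One such functional is
\[
 \zeta(w)=H(w)+\sup_a\{T(a,w)-H(a)\}.
\]
By \eqref{eq:recover}, it equals $H(w)-g(w)$ at the pair $(Sg,SQ_g)$.

Put $g_n(y)=f(y)-ny$, $H_n=Sg_n$ and $T_n=SQ_{g_n}$. By (S3), for $n\ge0$ and fixed $w$,
\begin{equation}\label{eq:tail}
 T_n(x,w)\le T_0(x,w)\le-x^2/2\quad\text{for all sufficiently negative }x .
\end{equation}
For the slopes $(-n,-n)$ we have $k=0$. Multiplying $F$ by a probability density evaluated at $H(0)$ turns \eqref{eq:G} into
\begin{equation}\label{eq:G0}
 \E F(H_n,T_n)=\E[F(H_n+\phi,\,Q_{H_n+\phi}T_n)\,\rho_\phi].
\end{equation}
Let $B_n(x)=H_n(x)-H_n(0)+nx$. With $F=1$, \eqref{eq:G0} gives the Laplace transform of the increments of $B_n$ at the rational points of an orthant. It follows that $B_n$ is a Brownian motion.

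\noindent\textbf{Step 1. Two ways to add a drift.}
Fix an integer $n>|\theta_\pm|$ and put $\psi(x)=\theta(x)+nx$. For positive integers $R,R'$, let $\phi$ equal $\psi$ on $[-R',R]$ and be constant on each side of this interval. Up to an additive constant, $\phi$ is a ramp. Set
\[
 \mathcal U=\bigl(S(g_n+\phi),\,SQ_{g_n+\phi}\bigr),\qquad
 \mathcal V=\bigl(H_n+\phi,\,Q_{H_n+\phi}T_n\bigr),\qquad
 e(h)=e^{\frac12\int\phi'(dh+n\,dx)-\frac14\int\phi'^2}.
\]
The Cameron--Martin formula and \eqref{eq:G0} give
\[
 \E F(\mathcal U)=\E[F(H_n,T_n)e(g_n)],\qquad\E F(\mathcal V)=\E[F(H_n,T_n)e(H_n)].
\]
With $\gamma_\pm=(\theta_\pm+n)/2$, the ratio $e(H_n)/e(g_n)$ equals $\exp(\gamma_+\zeta(R)-\gamma_-\zeta(-R')+k\zeta(0))$. Put $\chi(t)=e^{-t^2}$ and $\chi_\pm(t)=\chi(t)e^{\pm\gamma_\pm t}$. These functions are bounded and positive, and
\begin{equation}\label{eq:cut}
 \E\bigl[\bigl(Fe^{k\zeta(0)}\chi_+(\zeta(R))\chi_-(\zeta(-R'))\bigr)(\mathcal U)\bigr]
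 =\E\bigl[\bigl(F\chi(\zeta(R))\chi(\zeta(-R'))\bigr)(\mathcal V)\bigr].
\end{equation}

\noindent\textbf{Step 2. Averaging the endpoints.}
Let $F$ be a bounded function of $\zeta(0)$ and finitely many coordinates, vanishing for large $|\zeta(0)|$. Let $\mathcal U_\infty,\mathcal V_\infty$ be the pairs with $\psi$ in place of $\phi$. As $R,R'\to\infty$, these coordinates and $\zeta(0)$ eventually equal their values at $\mathcal U_\infty$ and $\mathcal V_\infty$. This follows from (S3), \eqref{eq:tail} and the bound $T_n(\cdot,w)-H_n\le-g_n(w)$.

At $\mathcal U$ and at $\mathcal V$, the variable $\zeta(R)$ equals, respectively,
\[
 \begin{gathered}
 \sup_y\{S(R,y)+(g_n+\phi)(y)-(g_n+\phi)(R)\},\\
 \sup_x\{T_n(x,R)+(H_n+\phi)(R)-(H_n+\phi)(x)\}.
 \end{gathered}
\]
Replace $\phi(\cdot)-\phi(R)$ in these formulas by $2\gamma_+\min(\cdot-R,0)$. This affects only arguments at distance more than $R$ to the left of $R$, and both functions have bounded slopes. By stationarity, (S3) and \eqref{eq:tail}, the suprema change with probability tending to zero, uniformly in $R'$. The modified variables are stationary in $R$. They are ergodic, because $S$ is ergodic and the increments of $f$ are mixing and independent of $S$. The same holds at $-R'$.

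Average \eqref{eq:cut} over $1\le R,R'\le M$ and let $M\to\infty$. Each endpoint factor is replaced by its positive mean, so
\[
 \E[(Fe^{k\zeta(0)})(\mathcal U_\infty)]=c_\theta\,\E F(\mathcal V_\infty),\qquad0<c_\theta<\infty .
\]
This extends to all $F\ge0$. The pair $\mathcal U_\infty$ is $(Sg,SQ_g)$ with $g=f+\theta(\cdot)$. Taking $F=1$ shows that $c_\theta$ does not depend on $n$.

\noindent\textbf{Step 3. Infinite drift.}
Up to a constant in its first entry, $\mathcal V_\infty=(B_n+\theta,\,Q_{B_n+\theta}T_n)$. As $n\to\infty$, $T_n\to S$ locally uniformly. For a fixed ramp $\phi$,
\[
 Q_{H_n+\phi}T_n(a,w)=\sup_{x\le a}\{T_n(x,w)+(B_n+\phi)(a)-(B_n+\phi)(x)-n(a-x)\}\longrightarrow S(a,w)
\]
in probability, by \eqref{eq:tail} and tightness of $B_n$. The factor $\rho_\phi$ in \eqref{eq:G0} is a fixed function of $B_n$, so it is uniformly integrable.

Every limit $(B,S)$ in law of $(B_n,S)$ therefore satisfies $\E[F(S)\rho_\phi(B)]=\E F(S)$ for test functions $F$ of finitely many values. Thus $B$ is still Brownian after weighting by any such $F\ge0$, and so it is independent of $S$. By \eqref{eq:tail}, $\mathcal V_\infty$ converges in finite-dimensional law to $(B+\theta,Q_{B+\theta}S)$. With $g=f+\theta(\cdot)$, we conclude that
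\[
 \E[F(Sg,SQ_g)\,e^{kSg(0)}]=c_\theta\,\E F(g,Q_gS).
\]
The substitution $z'=z+Sg(0)$ in the integral against $e^{-kz}dz$ now gives \eqref{eq:burke} for general $F$.
\end{proof}

\section{Identification of the sheet}\label{sec:ident}

A strictly ordered family of continuous curves $\cG_1>\cG_2>\cdots$ on $\R$ is \emph{Gibbsian} if it has the following property. Given everything else, any finite block of curves on a bounded interval consists of Brownian bridges conditioned to keep the order. For a finite family, the last curve is never resampled. We use the strong Gibbs property and monotonicity in the boundary data \cite[Lemmas~2.5--2.7]{CH14}. We also use the following result, stated at variance rate $2$. Write $\mathcal A=\cS(\cdot,0)$ for the parabolic Airy$_2$ process.

\begin{theorem}[Aggarwal and Huang \cite{AH}]\label{thm:AH}
Let $\cG$ be an infinite Gibbsian ensemble. Suppose that for each $\varepsilon>0$ there is $K$ with $\P(|\cG_1(x)+x^2|\le\varepsilon x^2+K)\ge1-\varepsilon$ for all $x$. Then $\cG$ has the law of the parabolic Airy line ensemble plus an independent random affine function.
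\end{theorem}

Write $u_n\to\delta_w$ if $\sup_y\{u_n(y)+K|y-w|\}\to0$ for every $K\ge0$. Continuity and (S3) then give $Su_n\to S(\cdot,w)$ locally uniformly.

\subsection{One exit}

\begin{lemma}[Limits of top curves]\label{lem:closure}
Let $\cG^n$ be a Gibbsian ensemble of $n$ curves. Suppose $\cG_1^n\Rightarrow h$ locally uniformly, where $h(x)=-x^2+o(x^2)$ almost surely. Then $h$ has the law of the top curve of an infinite Gibbsian ensemble.
\end{lemma}

\begin{proof}
The argument is of the type introduced in \cite{CH14}. Fix $m\ge2$ and drop the index $n>m+1$.

\noindent\textbf{Step 1. One-point tightness.}
Let $A$ be the event that $\cG_1(R),\cG_1(3R)\ge-K$ and $\cG_m<-K$ on $[R,3R]$. On $A$, resample the top $m-1$ curves on $[R,3R]$. They are dominated by ordered bridges above $-K$, where the endpoints of the $j$th bridge are those of $\cG_1$ plus $(m-j)R$. For large $R$, free bridges all stay within $R/3$ of their chords with probability at least $1/2$. Hence
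\[
 \P(A)\le2\,\P\bigl(\cG_1(2R)-\tfrac12[\cG_1(R)+\cG_1(3R)]\le mR\bigr).
\]
For $h$, the difference on the right is $R^2+o(R^2)$. Choose $R$ large and then $K$ large. With probability close to one for all large $n$, $\cG_m$ is at least $-K$ somewhere in $[R,3R]$. The same holds in $[-3R,-R]$.

The two outermost such points bound a stopping domain. On it, the top $m$ curves dominate ordered bridges with endpoints $-K-j$, $1\le j\le m$, and no floor. Together with $\cG_m\le\cG_1$, this shows that $\cG_m(x)$ is tight for every $x$.

\noindent\textbf{Step 2. Gaps and continuity.}
Let $\psi$ be the trapezoid equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$. For $t>0$ put $\cG_j^{(t)}=\cG_j+t(m+1-j)^+\psi$. This shift preserves the order. The Gibbs property and the Cameron--Martin formula give
\begin{equation}\label{eq:raise}
 \E[F(\cG^{(t)})\,e^{t\Gamma-ct^2}]\le\E F(\cG),\qquad F\ge0 .
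\end{equation}
Here $c=c(m)$, and $\Gamma$ is a fixed linear combination of the top $m$ curves at $\pm R$ and $\pm(R+1)$. By Step~1, $\Gamma$ is tight. Let $F$ indicate that the first $m$ gaps are at least $t$ on $[-R,R]$. Then $F(\cG^{(t)})=1$, so $\E F(\cG)\to1$ as $t\downarrow0$, uniformly in $n$.

Next take $t=2K+2$. Let $E$ be the event that $\cG_1\le K$ on $[-R,R]$, that $\cG_m(\pm R)\ge-K$, and that $e^{t\Gamma-ct^2}\ge\varepsilon$. Its probability is close to one for $K$ large and then $\varepsilon$ small. On $E$, the endpoints of the top $m$ shifted curves are at least $2$ apart and at least $2$ above $\max_{[-R,R]}\cG_{m+1}$. Free bridges with such data keep the order with probability at least $c'(m,R)>0$.

Let $A'$ be an event for the top $m$ curves minus their chords on $[-R,R]$. The shift does not affect it. By \eqref{eq:raise} and the Gibbs property, $\P(A'\cap E)$ is at most $(\varepsilon c')^{-1}$ times the probability of $A'$ for free bridges.

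Thus the ensembles are tight and every limit is strictly ordered. The law of conditioned bridges is weakly continuous in strictly ordered boundary data, so every limit is Gibbsian.
\end{proof}

\begin{proposition}[The law at one exit]\label{prop:one}
If $S$ is regular, then $h=S(\cdot,0)$ has the law of $\mathcal A(\cdot+s)+c$ for constants $s,c$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Lines above a floor.}
Let $u$ be $\delta_0$ or a continuous function of at most linear growth. In \eqref{eq:burke} take
\[
 F(H,T)=\Phi(H)\,\ind\Bigl\{\sup_{a,w}[T(a,w)-H(a)+u(w)]\le0\Bigr\},\qquad\Phi\ge0 .
\]
At $(Sg,SQ_g)$ the supremum is $\sup(u-g)$, by \eqref{eq:recover}. At $(g,Q_gS)$ it is $\sup(Su-g)$. Hence
\[
 \int\ind\{g\ge u\}\,\E\Phi(Sg)\,\nu_\theta(dg)=c_\theta\int\Phi(g)\,\P(g\ge Su)\,\nu_\theta(dg).
\]
Let $\Pi(u)$ be the restriction of $\nu_{\theta^1}\otimes\dots\otimes\nu_{\theta^m}$ to $\{g_1\ge\dots\ge g_m\ge u\}$. Apply the last formula successively with $u=g_2,\dots,g_m,\delta_0$. It gives
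\begin{equation}\label{eq:floor}
 \int\E\Phi(Sg_1)\,d\Pi(\delta_0)=\Bigl(\prod_jc_{\theta^j}\Bigr)\,\E\int\Phi(g_1)\,d\Pi(h).
\end{equation}
We take $\theta^j=(t+\lambda j,\,t-\lambda j)$ for integers $t$ and $\lambda\ge1$. The mass $|\Pi(\delta_0)|$ is finite, since each $g_j(0)\ge0$ and each $k$ is positive. It is positive, since the slopes on each side are strictly ordered.

\noindent\textbf{Step 2. The ensemble.}
Let $t=0$. By \eqref{eq:floor}, $\E\Pi(h)$ has finite positive mass. After normalization it is a Gibbsian ensemble of $m$ curves, because each $\nu_\theta$ has Brownian bridges as conditional laws. Its top curve has the law of $Sg^\lambda$, where $g^\lambda$ is the top curve under the normalized $\Pi(\delta_0)$.

By Brownian scaling we may take $g^\lambda(y)=\lambda^{-1}g^1(\lambda^2y)$. We have $g^1(0)\ge0$ and $g^1(y)\le C-|y|/2$ for a random $C$. Thus $g^\lambda\to\delta_0$ and $Sg^\lambda\to h$ as $\lambda\to\infty$. Since $m$ is arbitrary, Lemma~\ref{lem:closure} and Theorem~\ref{thm:AH} apply. The process $\mathcal A(x)+x^2$ is stationary, so the conclusion can be written as
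\[
 h\overset d=\mathcal A(\cdot+\mathfrak s)+\mathfrak c,\qquad(\mathfrak s,\mathfrak c)\text{ independent of }\mathcal A .
\]

\noindent\textbf{Step 3. The shifts are constant.}
The Airy sheet satisfies (c) by Propositions~\ref{prop:airy} and~\ref{prop:height}. It is mixing \cite[Corollary~3.5]{HP}, and hence regular. Let $c_\theta^{\cS}$ be its constants.

Take $\lambda=1$ and $V=e^{-\mathfrak c-t\mathfrak s}$. Use \eqref{eq:floor} with $\Phi=1$ for both sheets, with the lists of slopes $(\theta^1)$, $(\theta^2)$ and $(\theta^1,\theta^2)$. By \eqref{eq:shift}, the ratio $\E|\Pi(h)|/\E|\Pi(\mathcal A)|$ is a moment of $V$. The three cases give
\[
 \E V=\frac{c^{\cS}_{\theta^1}}{c_{\theta^1}},\qquad\E V^2=\frac{c^{\cS}_{\theta^2}}{c_{\theta^2}},\qquad\E V^3=\E V\,\E V^2 .
\]
A positive variable uncorrelated with its square is constant. Taking $t=0$ and $t=1$ shows that $\mathfrak c$ and $\mathfrak s$ are constant.
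\end{proof}

\subsection{Several exits}

\begin{proposition}[One exit determines the sheet]\label{prop:unique}
If $S$ and $S'$ are regular and $S(\cdot,0)\overset d=S'(\cdot,0)$, then $S\overset d=S'$.
\end{proposition}

\begin{proof}
Fix an integer $\lambda\ge1$. Let $g_1,g_2,\dots$ be independent Brownian motions with drift $-\lambda$, independent of the sheets. Put $u_0=\delta_0$ and $u_j=Q_{g_1}\cdots Q_{g_j}\delta_0$.

\noindent\textbf{Step 1. Adding one reward.}
We show by induction that $(Su_j)_{j\le N}\overset d=(S'u_j)_{j\le N}$. The case $N=0$ is the hypothesis. Assume the statement for $N$, and take an independent $g\sim\nu_\theta$ with $\theta=(n,-\lambda)$. Put
\[
 L_j(a)=\sup_w\{L(a,w)+u_j(w)\}=SQ_gu_j(a)-H(a).
\]
By \eqref{eq:burke}, the measure of $(H,(L_j)_{j\le N})$ is a multiple of that of $(g,(Q_gSu_j-g)_{j\le N})$. By induction, the measures of $(H,(L_j))$ for $S$ and $S'$ are proportional. They are equal, since $g(0)=-L_0(\infty)$ has the same measure in both.

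Now use \eqref{eq:G}, conditionally on the $u_j$, with $F$ depending on $L$ only through the $L_j$. Replacing $L$ by $L^\phi$ turns $L_j(a)$ into $\sup_{x\le a}\{L_j(x)-\phi(x)\}$. The right side of \eqref{eq:G} is therefore an integral of a function of $(H,(L_j))$. It follows that, for every ramp $\phi$, the joint measure of
\[
 H,\qquad(L_j)_{j\le N},\qquad\sup(L^-+\phi)
\]
is the same for both sheets. Restrict to the set $\{0\le g(0)\le1\}$, which has finite measure.

The function $L^-$ is continuous and nonincreasing. For rational $a_1<\dots<a_l$ and $t_0\ge\dots\ge t_l$, the event $\{L^-(-\infty)\le t_0,\ L^-(a_i)\le t_i\text{ for all }i\}$ is a decreasing limit of events $\{\sup(L^-+\phi)\le t_0\}$. These events determine the law of $L^-$. Hence the joint law of
\[
 \bigl(L^-+H,\ (L_j+H)_{j\le N}\bigr)=\bigl(Sg_-,\ (SQ_gu_j)_{j\le N}\bigr)
\]
is the same for both sheets. Here $g_-$ equals $g-g(0)$ on $(-\infty,0]$ and $-\infty$ elsewhere.

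The functions $Q_gu_j$ use only the increments of $g$ on $[0,\infty)$, whose law does not depend on $n$. As $n\to\infty$ we have $g_-\to\delta_0$. The family $(\delta_0,Q_gu_0,\dots,Q_gu_N)$ has the law of $(u_0,\dots,u_{N+1})$. This completes the induction.

\noindent\textbf{Step 2. Concentrating the rewards.}
Let $G_j(y)$ be the last-passage value from $0$ to $y\ge0$ across $j$ standard Brownian lines. Then $u_j(y)=\sqrt2G_j(y)-\lambda y$. Put $A_j=\sup_{y\ge0}\{G_j(y)-y\}$. By \cite{FW20}, $4A_j$ has the law of the largest eigenvalue of $D^{\mathsf T}D$, where $D$ is a $(j+1)\times j$ standard real Gaussian matrix. The edge estimates of \cite{LR10} show that $j^{-1/3}(A_j-j)$ is tight. These facts are used in the same way in \cite[Lemma~3.1]{Zha26}.

Fix $w>0$ and let $j=\lfloor w\lambda^2/2\rfloor$. For fixed $K\in\R$, Brownian scaling gives
\[
 \sup_y\Bigl\{u_j(y)-\frac{2j}\lambda+K(y-w)\Bigr\}\overset d=\frac{2A_j}{\lambda-K}-\frac{2j}\lambda-Kw\longrightarrow0
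\]
in probability as $\lambda\to\infty$. Thus $u_j-2j/\lambda\to\delta_w$ in probability. By Step~1, $(S(\cdot,w_i))_i$ and $(S'(\cdot,w_i))_i$ have the same law for any finite set of positive $w_i$. Invariance under integer shifts removes the restriction on their sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:erg}]
Condition (d) is preserved by the shifts in (a) and by mixtures. Proposition~\ref{prop:airy} therefore gives (a)$\Rightarrow$(d). Proposition~\ref{prop:height} then gives (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c). Clearly (b)$\Rightarrow$(c).

Assume (c). By Proposition~\ref{prop:girsanov}, almost every ergodic component is regular. By Proposition~\ref{prop:one}, its law at the exit $0$ is that of the sheet $\cS(x+s,y)+c$ for some constants $s,c$. This shifted Airy sheet satisfies (c) and is mixing, so it is regular too. By Proposition~\ref{prop:unique}, the component is its law. The constants are measurable functions of the component, since the means of $S(0,0)$ and $S(1,0)$ determine them. Averaging over the components gives (a).

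Distinct pairs $(s,c)$ give distinct stationary laws. An ergodic law is not a nontrivial mixture of stationary laws, which proves the corollary.
\end{proof}

\begin{thebibliography}{RSZZ26}

\bibitem[AH]{AH} A. Aggarwal and J. Huang, \emph{Strong characterization for the Airy line ensemble}, arXiv:2308.11908.

\bibitem[BGH22]{BGH22} E. Bates, S. Ganguly and A. Hammond, \emph{Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape}, Electron. J. Probab. 27 (2022).

\bibitem[BGW]{BGW} A. Borodin, V. Gorin and M. Wheeler, \emph{Shift-invariance for vertex models and polymers}, arXiv:1912.02957.

\bibitem[CH14]{CH14} I. Corwin and A. Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. 195 (2014).

\bibitem[Dau22]{Dau22} D. Dauvergne, \emph{Hidden invariance of last passage percolation and directed polymers}, arXiv:2002.09459.

\bibitem[DOV22]{DOV22} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. 229 (2022).

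\bibitem[DS26]{DS26} D. Dauvergne and F. Syed, \emph{Down-the-middle isometries for the Airy and KPZ sheets}, arXiv:2609.26902.

\bibitem[DZ21]{DZ21} D. Dauvergne and L. Zhang, \emph{Disjoint optimizers and the directed landscape}, arXiv:2102.00954.

\bibitem[DZ24]{DZ24} D. Dauvergne and L. Zhang, \emph{Characterization of the directed landscape from the KPZ fixed point}, arXiv:2412.13032.

\bibitem[DM21]{DM21} E. Dimitrov and K. Matetski, \emph{Characterization of Brownian Gibbsian line ensembles}, Ann. Probab. 49 (2021).

\bibitem[EJS]{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, \emph{Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique}, Probab. Math. Phys. 4 (2023).

\bibitem[FW20]{FW20} W. FitzGerald and J. Warren, \emph{Point-to-line last passage percolation and the invariant measure of a system of reflecting Brownian motions}, Probab. Theory Related Fields 178 (2020).

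\bibitem[Gal]{Gal} P. Galashin, \emph{Symmetries of stochastic colored vertex models}, arXiv:2003.06330.

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Poisson geometry of directed networks in a disk}, Selecta Math. 15 (2009).

\bibitem[GQ]{GQ} Y. Gu and J. Quastel, \emph{Integration by parts and invariant measure for KPZ}, preprint (2024).

\bibitem[GQX]{GQX} Y. Gu, J. Quastel and T. Xian, \emph{Height function covariance and point-to-line coalescence in the directed landscape}, arXiv:2611.33444.

\bibitem[HP]{HP} Z. Himwich and S. Parekh, \emph{The directed landscape is a black noise}, arXiv:2404.16801.

\bibitem[KP90]{KP90} J. Kim and D. Pollard, \emph{Cube root asymptotics}, Ann. Statist. 18 (1990).

\bibitem[LR10]{LR10} M. Ledoux and B. Rider, \emph{Small deviations for beta ensembles}, Electron. J. Probab. 15 (2010).

\bibitem[OY01]{OY01} N. O'Connell and M. Yor, \emph{Brownian analogues of Burke's theorem}, Stochastic Process. Appl. 96 (2001).

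\bibitem[Rai00]{Rai00} E. M. Rains, \emph{A mean identity for longest increasing subsequence problems}, preprint (2000).

\bibitem[RSZZ26]{RSZZ26} F. Rassoul-Agha, X. Shen, R. Zhang and G. Zheng, \emph{Coalescence and fluctuations of O'Connell--Yor polymers via the free-energy correlation profile}, arXiv:2609.02064.

\bibitem[VW]{VW} B. Vir\'ag and X. Wu, \emph{Actions in the Airy line ensemble and convergence to the Airy sheet}, arXiv:2511.11207.

\bibitem[Zha26]{Zha26} R. Zhang, \emph{Coalescence and the two-point covariance in the directed landscape}, arXiv:2611.30085.

\end{thebibliography}

\end{document}
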